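\documentclass[a4paper,11pt]{llncs}
\usepackage{amsmath,amssymb,fullpage,algorithm,algorithmic}
\newcommand{\Log}{\mbox{\sf L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eg}{\mathrm{eg}}
\newcommand{\bg}{\mathrm{big}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\dom}{\mathrm{dom}}

\title{Isomorphism of Graphs Excluding a Shallow-Vortex Minor is in Log-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic log-space canonization algorithm for clique-sums of graphs that have bounded genus after the deletion of a bounded number of vertices. This covers $K_7$-minor-free graphs and, for each fixed $t$, $K_{3,t}$-minor-free graphs. It extends the log-space bounds for planar graphs \cite{DLN08,DLNTW09}, bounded genus \cite{EK14} and bounded treewidth \cite{ES17}.
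\end{abstract}

\section{Introduction}
The graph isomorphism problem asks whether two graphs differ only in the names of their vertices. It can be solved in quasipolynomial time \cite{Bab16} and is hard for {\sf NL} \cite{Tor04}. Matching upper and lower bounds are known only for restricted inputs. The basic example is the class of trees, where the problem is complete for \Log\ \cite{Lin92,JKMT03}.

For graphs that exclude a fixed minor, isomorphism is in polynomial time \cite{Pon91}, and even fixed-parameter tractable \cite{LPPS22}. Much less is known about space. Datta, Limaye and Nimbhorkar \cite{DLN08} gave a log-space algorithm for $3$-connected planar graphs. It was extended to all planar graphs \cite{DLNTW09}, and then to graphs that exclude $K_5$ or $K_{3,3}$ \cite{DNTW09}. Elberfeld and Kawarabayashi \cite{EK14} handled bounded genus. Elberfeld and Schweitzer \cite{ES17} handled bounded treewidth, and asked whether log-space suffices for every excluded minor.

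The structure theorem for excluded minors has four ingredients: surfaces, apex vertices, clique-sums and vortices. We give a log-space algorithm for graphs built from the first three. Thilikos and Wiederrecht \cite{TW24} determined the excluded minors for which these three suffice. They include $K_7$ and every $K_{3,t}$. To our knowledge, polynomial time was the best bound already for $K_6$-minor-free graphs. The question of \cite{ES17} remains open for classes that need vortices.

The algorithms of \cite{EK14} and \cite{ES17} do not combine directly. A clique-sum decomposition and its apex sets are not canonical. Moreover, a recursion that tries polynomially many labellings of a surface part at each of $\log n$ levels needs $\log^2 n$ bits.

We show that a \emph{constant} number of labellings suffices once a well-linked tuple of vertices is fixed, and that these labellings can be found canonically. We choose the tuple on the boundaries of the largest pieces that hang off the surface, so there are few choices whenever the recursive instances are large. The whole recursion can then be written out as one graph of polynomial size and bounded treewidth.

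Section \ref{sec:prelim} contains the definitions and the results that we quote. Section \ref{sec:alg} gives the algorithm, and Section \ref{sec:concl} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple. For a vertex set $C$, let $N(C)$ be its set of neighbours outside $C$, and let $N[C]=C\cup N(C)$. The \emph{order} of $C$ is $d(C)=|N(C)|$. The function $d$ is submodular.

\subsection{Surfaces and Clique-sums}
We write $\eg(G)$ for the Euler genus of $G$. We use the following facts; see \cite{MT01}.
\begin{itemize}
\item[(S1)] Taking minors does not increase $\eg$, and deleting an edge lowers it by at most $2$. If $\eg(G)\le g$, then $G$ has no $K_{3,2g+3}$ minor, and its cliques have size bounded in terms of $g$.
\item[(S2)] There is a function $\beta$ such that every graph with $\eg>g$ contains a subdivision of a graph with $\eg>g$, minimum degree at least $3$, and at most $\beta(g)$ vertices \cite{RS90}.
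\item[(S3)] Let $G$ be embedded in a surface of Euler genus $g$. If a non-contractible simple closed curve avoids $G-B$, and $G-B$ is connected, then $\eg(G-B)<g$.
\item[(S4)] There is a function $\xi$ such that a $3$-connected graph has at most $\xi(g)$ combinatorially distinct embeddings of face-width at least $3$ and Euler genus at most $g$ \cite{MR01}.
\end{itemize}
We call a $3$-connected graph $K$ \emph{polyhedral} if it is planar or has an embedding of Euler genus $\eg(K)$ and face-width at least $3$. By (S3), any other $3$-connected graph $K$ has a set $B$ of at most two vertices with $\eg(K-B)<\eg(K)$.

A \emph{torso} of a tree decomposition is the graph induced by a bag, with its intersection with each adjacent bag made a clique.

\begin{definition}
$\K_p$ is the class of graphs having a tree decomposition in which each torso has Euler genus at most $p$ after the deletion of at most $p$ vertices.
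\end{definition}
The class $\K_p$ is closed under induced subgraphs. It contains all graphs of Euler genus at most $p$ and all graphs of treewidth at most $p$.

The \emph{shallow vortex grid} $\mathcal S_t$ is the Cartesian product of a cycle on $4t$ vertices with a path on $t$ vertices, together with the chords $u_{4i-3}u_{4i-1}$ and $u_{4i-2}u_{4i}$, $1\le i\le t$, of its first cycle $u_1\ldots u_{4t}$. Minors of these grids are \emph{shallow-vortex minors}.

\begin{theorem}[\cite{TW24}]\label{thm:tw}
For every shallow-vortex minor $H$ there is a $p$ such that $\K_p$ contains all $H$-minor-free graphs. No $\K_p$ contains all shallow vortex grids.
\end{theorem}
The graph $K_7$ is a minor of $\mathcal S_{18}$ \cite{TW24}. For $t\ge4$, the graph $K_{3,t}$ is a minor of $\mathcal S_t$. To see this, run two paths along the first two cycles and exchange them at each pair of chords. Then take these paths, the fourth cycle, and $t$ segments of the third cycle.

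\subsection{Hubs}
We describe highly connected regions by a variant of the linked sets of \cite{Reed97}.

\begin{definition}
A \emph{$q$-hub} of $G$ is a non-empty sequence of vertices and blanks such that, for every set $Z$ of at most $q$ vertices, some component $\bg(Z)$ of $G-Z$ contains more than $2/3$ of the entries.
\end{definition}
Entries become blanks when their vertices are deleted. Thus a $q$-hub of $G$ is a $(q-|A|)$-hub of $G-A$. A set $C$ of order at most $q$ is a union of components of $G-N(C)$. It therefore contains either more than $2/3$ or fewer than $1/3$ of the entries, and we call it \emph{big} or \emph{small} accordingly.

The standard construction of tree decompositions from balanced separators (see \cite{Reed97}) gives the following.
\begin{itemize}
\item[(H)] A graph of treewidth more than $4r+2$ has an $r$-hub consisting of $3r+3$ distinct vertices.
\end{itemize}
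A \emph{$k$-lobe} is an inclusion-maximal connected small set of order at most $k$.

\begin{lemma}\label{lem:lobes}
If $q\ge k(4^k+1)$, then every vertex lies in at most $4^k$ $k$-lobes.
\end{lemma}
\begin{proof}
Suppose that $v$ lies in $4^k+1$ lobes $C_i$, and let $D=\bg(\bigcup_i N(C_i))$. Every set of order at most $k$ that avoids $D$ is small. So each $C_i$ is maximal among the connected sets $C\ni v$ with $d(C)\le k$ and $N[C]\cap D=\emptyset$. The neighbourhoods of these maximal sets are distinct important $v$--$D$ separators of size at most $k$, and there are at most $4^k$ of those \cite[Chapter 8]{Cyg15}. \qed
\end{proof}

Let $q\ge6$. The graph $\core(G)$ consists of the vertices that lie in no small set of order at most $2$. Two of them are adjacent if $G$ joins them by a path with no inner vertex in the core. This is the $3$-connected component of Tutte's decomposition \cite{Tut66} to which the hub points. In particular, it is $3$-connected and a topological minor of $G$. The components of $G-V(\core(G))$, which we call \emph{side parts}, are small and have order at most $2$. It follows that each $\bg(Z)$ meets the core in a non-empty set that is connected in the core.

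\begin{lemma}\label{lem:mono}
Let $G'$ be a subgraph of $G-B$ with a $6$-hub of its own. Suppose that every small set of $G$ of order at most $2$ meets $G'$ in a small set. Then $\core(G')$ is a topological minor of $\core(G)-B$.
\end{lemma}
\begin{proof}
By assumption, the vertices of $\core(G')$ lie in $\core(G)$. Take a subdivision of $\core(G')$ in $G'$, and replace each passage through a side part of $G$ by the corresponding edge of $\core(G)$. No edge is used twice, because $\core(G')$ is simple. \qed
\end{proof}

\subsection{The Graph Isomorphism Problem}
A \emph{canonical form} of $G$ is a graph isomorphic to $G$ that depends only on the isomorphism class of $G$. A construction is \emph{canonical} if every isomorphism between two inputs maps the first output to the second. A \emph{labelling} of a vertex set $Y$ is a bijection $Y\to\{1,\ldots,|Y|\}$.

Undirected connectivity is in \Log\ \cite{Rei08}, and log-space functions are closed under composition. We also use the following two theorems.

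\begin{theorem}[\cite{EK14}]\label{thm:ek}
For fixed $g$, one can decide in log-space whether $\eg(G)\le g$, and compute canonical forms of the graphs with this property.
\end{theorem}

\begin{theorem}[\cite{ES17}]\label{thm:es}
For fixed $t$, canonical forms of graphs of treewidth at most $t$ can be computed in log-space.
\end{theorem}
Both extend to vertex-coloured graphs: attach $i+2$ leaves to each vertex of colour $i\ge0$.

\section{Log-space Algorithm for $\K_p$}\label{sec:alg}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every fixed $p$, canonical forms of graphs in $\K_p$ can be computed in deterministic log-space.
\end{theorem}
Together with Theorem \ref{thm:tw} and the hardness of tree isomorphism, this gives:

\begin{corollary}
For every shallow-vortex minor $H$, isomorphism of $H$-minor-free graphs is in \Log. In particular, isomorphism is \Log-complete for $K_7$-minor-free graphs, and for $K_{3,t}$-minor-free graphs with $t\ge3$ fixed.
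\end{corollary}

Several ideas in the proof come from earlier work. Charging the number of choices to the drop in instance size goes back to Lindell \cite{Lin92}, and was developed in \cite{DLNTW09,ES17}. Lokshtanov et al.\ \cite{LPPS22} separate a rigid part from a part of bounded treewidth, and use important separators to obtain invariant sets. Their algorithm is sequential and uses polynomially many labellings of the rigid part. Lemma \ref{lem:flaps} is a variant of Grohe's analysis of $3$-separations \cite{Gro16}. Lemma \ref{lem:laminar} is a version of the canonical tree of tangles \cite{CDHH16,GS16} that is convenient in log-space. Finding minors by lifting paths from a quotient graph, as in Lemma \ref{lem:orbit}, is an idea used in \cite{GNW23,Neu21}. What we add is the constant bound of Lemma \ref{lem:label} and a recursion that exploits it.

The algorithm has four steps.
\begin{enumerate}
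\item Given a hub, find a bounded family of apex sets, each of which exposes a graph of bounded genus (Algorithm \ref{alg:apex}).
\item From these, compute a bounded family of labellings whose domains leave only small components of bounded order (Algorithm \ref{alg:label}).
\item Split an arbitrary weighted graph into a part of bounded treewidth, a labelled part, and light pieces (Algorithm \ref{alg:split}).
\item Unfold the recursion on the pieces and apply Theorem \ref{thm:es} (Algorithm \ref{alg:unfold}).
\end{enumerate}
From now on, \emph{bounded} means bounded by a function of $p$. In Sections \ref{sec:apex} and \ref{sec:label}, $G\in\K_p$ comes with a $q_1$-hub $S$ of constant length. No bound derived there depends on $q_1$ or on the length of $S$. We may therefore take $q_1$ to be a constant large enough for every use of $\bg(\cdot)$, $\core(\cdot)$ and Lemma \ref{lem:lobes} in those sections.

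\subsection{Removing the apices}\label{sec:apex}
We first shrink the parts that lie behind $3$-separations. Let $T=\core(G)$. If a set $C\subseteq V(T)$ with $|N_T(C)|\le6$ avoids $\bg(Z)$ for some $Z$ of size at most $6$, then it avoids $\bg(N_T(C))$. Indeed, the latter component contains $\bg(Z\cup N_T(C))$, hence a vertex of $T$ outside $N_T[C]$, and it meets $T$ in a connected set.

A \emph{pocket} is a non-empty set $C\subseteq V(T)$ with $|N_T(C)|\le3$ that avoids $\bg(N_T(C))$. A \emph{flap} is a maximal pocket. Let $C^+$ be $C$ together with the side parts adjacent to it. For a pocket $C$, the set $C^+$ is small and $N(C^+)=N_T(C)$.

\begin{lemma}\label{lem:flaps}
Flaps are pairwise disjoint, and two flaps are joined by at most one edge of $T$. Each component of a flap $C$ in $T$ has exactly three neighbours, namely $N_T(C)$. Every small set of order at most $3$ meets $V(T)$ in a subset of one flap, or not at all.
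\end{lemma}
\begin{proof}
Let $C\ne D$ be flaps. Their union avoids $\bg(N_T(C)\cup N_T(D))$, so maximality gives $|N_T(C\cup D)|\ge4$. By submodularity, $|N_T(C\cap D)|\le2$. As $T$ is $3$-connected, $C\cap D=\emptyset$. Now
\[4\le|N_T(C\cup D)|\le6-|N_T(C)\cap D|-|N_T(D)\cap C|,\]
so at most one edge joins $C$ and $D$. The second statement follows from $3$-connectivity.

Let $Q$ be small and of order at most $3$. Each $T$-neighbour $v$ of $Q\cap V(T)$ yields a vertex of $N(Q)$, which is $v$ itself or lies in a side part between $Q\cap V(T)$ and $v$. Different vertices $v$ yield different vertices of $N(Q)$. Hence $Q\cap V(T)$ is empty or a pocket. \qed
\end{proof}

Let $\red(G)$ arise from $T$ by identifying each flap to one vertex. These vertices have degree $3$. The other vertices are \emph{ordinary}. We regard all vertices of $\red(G)$ as \emph{classes} of vertices of $T$. We will apply these definitions to graphs $G-B$ with $|B|$ bounded.

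To compare different sets $B$, we describe the genus of $\red(G-B)$ inside $G$. A \emph{model} is a subgraph presented as a subdivision of a simple graph. It has \emph{branch vertices}, and its subdivided edges are \emph{links}. A model in $G-B$ is \emph{$B$-clean} if no small set of order at most $3$ in $G-B$ contains two branch vertices. Without changing the genus, we may assume whenever convenient that all branch vertices have degree at least $3$.

Every cycle of a model contains three branch vertices. This has the following consequence.
\begin{itemize}
\item[($*$)] Let $J$ be $B$-clean, with branch vertices of degree at least $3$, and let $Q$ be small and of order at most $3$ in $G-B$. The edges of $J$ that meet $Q$ form at most one path between each two neighbours of $Q$, together with, if $Q$ contains a branch vertex, a tripod from that vertex to three distinct neighbours of $Q$.
\end{itemize}
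These paths and the tripod can be drawn in a disc that has the neighbours of $Q$ on its boundary.

For $U\subseteq V(G)$, let $\gamma(B,U)$ be the Euler genus of $\red(G-B)$ after the classes contained in $U$ are deleted. Let $\delta(B,U)$ be the largest Euler genus of a $B$-clean model with no branch vertex in $U$. The first quantity can be tested in log-space, and the second is easier to reason about.

\begin{lemma}\label{lem:compare}
If $d(U)\le z$, then $\gamma(B,U)-6z\le\delta(B,U)\le\gamma(B,U)+2(z^2+z)$.
\end{lemma}
\begin{proof}
Let $T=\core(G-B)$. For each flap $C$, choose a component of $T[C]$, not contained in $U$ if possible. Choose a tripod to $N_T(C)$ through this component. Realizing the edges of $T$ by paths gives a model of $\red(G-B)$, which is $B$-clean by Lemma \ref{lem:flaps}. Delete the classes contained in $U$.

Suppose that a remaining branch vertex lies in $U$. It is the centre of a tripod whose component meets both $U$ and its complement. So a vertex of $N(U)$ lies in that component, or in a side part with both neighbours in it. There are thus at most $z$ such branch vertices. Each has degree at most $3$, so deleting them proves the first inequality.

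Conversely, let $J$ be $B$-clean with no branch vertex in $U$. A link that meets $U$ has an inner vertex in $N(U)$ or both ends in $N(U)$. Delete these at most $z+z^2$ links, and make all branch degrees at least $3$. By ($*$), side parts contain no branch vertices, so we can replace passages through them by edges of $T$.

Now embed the graph that defines $\gamma(B,U)$. Around each flap vertex take a thin disc that reaches its ordinary neighbours and the midpoints of its edges to other flaps. By ($*$) applied to $C^+$, the part of $J$ at a flap $C$ can be drawn in this disc. This embeds the remainder of $J$ and proves the second inequality. \qed
\end{proof}

\begin{lemma}\label{lem:exists}
There is a set $A$ with $|A|\le4p$ and $\delta(A,\emptyset)\le p$.
\end{lemma}
\begin{proof}
We maintain sets $A\subseteq X$ and a graph $M\supseteq G[X\setminus A]$ on $X\setminus A$ with $\eg(M)\le p$. The invariant is that every component of $G-X$ is small and that its neighbours outside $A$ form a clique of $M$.

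To start, take a tree decomposition witnessing $G\in\K_p$. Adjacent bags have bounded intersection by (S1). Orient each tree edge towards the big component left by this intersection. Let $X$ be the bag of a sink, $A$ its deleted set, and $M$ its torso minus $A$. We apply two operations for as long as possible.

First, suppose that a clique $Q$, possibly empty, disconnects $M$. Then $\bg(A\cup Q)$ meets $X$ within a single component $M_1$ of $M-Q$. Replace $X$ by $A\cup Q\cup V(M_1)$ and restrict $M$. Each new component of $G-X$ is a small component of $G-A-Q$, so the invariant persists.

Second, if no such clique exists, embed $M$ with Euler genus $\eg(M)$. If some triangle is non-contractible, move its vertices to $A$. This lowers $\eg(M)$ by (S3), so it happens at most $p$ times.

At the end, every triangle of $M$ is contractible and does not disconnect $M$. Hence it bounds a face. Thus $M$ contains $K_4$ only if $M=K_4$, which is impossible because $|X|>q_1$.

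Let $J$ be $A$-clean. For each clique $Q$ of $M$, apply ($*$) to the union of the components of $G-X$ whose neighbourhood outside $A$ is $Q$. Replace the paths by edges of $M$, and draw the tripod in the face bounded by $Q$. No edge of $M$ is used twice, so $\eg(J)\le p$. \qed
\end{proof}

This set $A$ is not canonical, and there may be unboundedly many such sets. Put $a=4p$ and $k=a+3$. For $B_0\subseteq B$ with $|B|\le a$, call a connected set $Q$ of $G-B$ \emph{exposed} if it is small, has order at most $3$ in $G-B$, and has a neighbour in $B\setminus B_0$. Every exposed set lies in a $k$-lobe of $G$.

\begin{lemma}\label{lem:transfer}
Let $J$ be a $B_0$-clean model with no branch vertex in $B$ or in an exposed set. Then deleting at most $a$ links makes $J$ $B$-clean.
\end{lemma}
\begin{proof}
Delete the links that meet $B$. Let $Q$ be small and of order at most $3$ in $G-B$. The union of its components that are not exposed contains all its branch vertices. This union is small and has order at most $3$ in $G-B_0$. \qed
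\end{proof}

A vertex is \emph{strong} if it lies in no $k$-lobe. An \emph{item} is a strong vertex or a $k$-lobe. For a set $I$ of items, let $B(I)$ be its set of strong vertices and $U(I)$ the union of its lobes. We abbreviate $\gamma(B(I),U(I))$ to $\gamma(I)$, and similarly for $\delta$. Put
\[m=a+a(k+1)4^k,\qquad z=km,\qquad e=2z^2+8z.\]
Call $I$ \emph{admissible} if $|B(I)|\le a$ and $|I|\le m$. Then $|\gamma(I)-\delta(I)|\le e$ by Lemma \ref{lem:compare}. Finally, let $g_m=p+2a+e$, let $g_{j-1}=g_j+2a+2e$ for $1\le j\le m$, and let $g=g_0+e$.

\begin{algorithm}
\caption{Procedure $\mathit{apices}(G,S)$}\label{alg:apex}
\begin{algorithmic}
\STATE Find the least $j$ such that some admissible $I$ has $|I|\le j$ and $\gamma(I)\le g_j$.
\FORALL{such $I$}
\STATE Output $A(I)=B(I)\cup\bigcup\{N(C): C\text{ is a lobe in }I\}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:apex}
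Algorithm \ref{alg:apex} is canonical and runs in log-space. It outputs a non-empty family of boundedly many sets $A$, each with $|A|\le a+z$ and $\eg(\red(G-A))\le g$.
\end{lemma}
\begin{proof}
A lobe is specified by its neighbourhood and one of its vertices. Lobes, cores and flaps are found by trying all separators of bounded size and testing connectivity. The genus tests use Theorem \ref{thm:ek}. No arbitrary choice is made.

\emph{The family is non-empty.} Take $A$ from Lemma \ref{lem:exists}, and let $B_0$ be its set of strong vertices. For each $v\in A\setminus B_0$, choose a lobe $C_v\ni v$. Let $I$ consist of $B_0$ and all lobes that meet one of the sets $\{v\}\cup N(C_v)$. This set is admissible by Lemma \ref{lem:lobes}. An exposed set for $B_0\subseteq A$ that is adjacent to $v$ either lies in $C_v$ or meets $N(C_v)$. In both cases it lies in $U(I)$. Lemma \ref{lem:transfer} gives $\delta(I)\le p+2a$, so $\gamma(I)\le g_m$.

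\emph{The family is bounded.} Let $I$ be one of the sets found, and let $I_0\subsetneq I$. By the minimality of $j$, we have $\gamma(I_0)>g_{j-1}$, so $\delta(I_0)>g_j+2a+e$. By (S2), a model $J$ with boundedly many branch vertices witnesses this inequality. We fix $J$ depending only on $I_0$.

Some branch vertex $x$ of $J$ lies in $B(I)$, in $U(I)$, or in an exposed set for $B(I_0)\subseteq B(I)$. Otherwise Lemma \ref{lem:transfer} would give $\delta(I)>g_j+e$, and hence $\gamma(I)>g_j$. In the first case, $x$ is an item of $I\setminus I_0$. In the second, a lobe containing $x$ is such an item. In the third, a lobe $C\ni x$ contains the exposed set. The neighbour of this set in $B(I)\setminus B(I_0)$ is strong, so it lies in $N(C)$.

By Lemma \ref{lem:lobes}, $I\setminus I_0$ therefore contains an item from a bounded list that depends only on $I_0$. Starting from $I_0=\emptyset$, every $I$ is found in a search tree of bounded degree and depth at most $m$.

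\emph{The genus is bounded.} Let $A=A(I)$. An $A$-clean model is $B(I)$-clean. The set $U(I)\setminus A$ is a union of small components of $G-A$, so by ($*$) it contains no branch vertex of degree at least $3$. Hence $\gamma(A,\emptyset)\le\delta(A,\emptyset)\le\delta(I)\le g$. \qed
\end{proof}

\subsection{Labelling the surface part}\label{sec:label}
A $3$-connected graph of bounded genus can have exponentially many automorphisms. We show that the automorphisms that fix a hub act in boundedly many ways on a suitable core. We begin with the polyhedral case.

\begin{lemma}\label{lem:rigid}
There is a function $\omega$ with the following property. Let a group $\Gamma$ act on a graph $H$ and fix all entries of a $6$-hub. If $K=\core(H)$ is polyhedral and $\eg(K)\le g$, then $\Gamma$ induces at most $\omega(g)$ permutations of $V(K)$.
\end{lemma}
\begin{proof}
Assign to each non-blank entry the entry itself if it lies in $K$, and otherwise the neighbourhood of its side part. These sets are $\Gamma$-invariant and have size at most $2$. Their union has at least three vertices, since after its deletion all remaining entries lie in small components. So a subgroup of index at most $8$ fixes three vertices of $K$.

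By (S4), a further subgroup of index at most $\xi(g)$ preserves a polyhedral embedding. Another, of index at most $8$, also preserves the local orientation at the three vertices. An automorphism of the embedding that fixes a vertex, its local orientation and an incident edge is trivial. So the last subgroup induces a cyclic group, of order $r$ say, which acts faithfully by rotations around each of the three vertices. The Riemann--Hurwitz formula gives $(2-g)/r\le2-3(1-1/r)$, that is, $r\le g+1$. \qed
\end{proof}

\begin{lemma}\label{lem:orbit}
There is a function $f$ with the following property. If $\eg(H)\le g$, $\Gamma\le\mathrm{Aut}(H)$, and $O$ is an orbit of $\Gamma$, then there are fewer than $f(g)$ disjoint paths from fixed vertices of $\Gamma$ to $O$.
\end{lemma}
\begin{proof}
A \emph{fan} is a family of disjoint paths $Q_1,\ldots,Q_t$ from fixed vertices $s_1,\ldots,s_t$ to one orbit $O$. Its \emph{hull} $L$ is the union of all images of these paths under $\Gamma$. Let $t\ge t_0=12\omega(g)+6g+37$.

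Fix a vertex set $Z$ and choose $\sigma\in\Gamma$ uniformly at random. The paths $\sigma Q_i$ are disjoint, so their probabilities of meeting $Z$ sum to at most $|Z|$. For all but $2|Z|$ indices $i$, this probability is less than $1/2$. The last vertex of $\sigma Q_i$ is uniform on $O$, so for these indices $s_i$ reaches more than half of $O$ in $L-Z$. Hence all but $2|Z|$ of the $s_i$ lie in one component of $L-Z$. In particular, $(s_1,\ldots,s_t)$ is a $q$-hub of $L$ for every $q<t/6$. Let $K=\core(L)$.

We claim that $K$ is not polyhedral. Suppose that it is, and take $o\in O$. Let $Z$ be the orbit of $o$ if $o\in V(K)$. Otherwise let $Z$ be the union of the orbits of the neighbours of its side part. By Lemma \ref{lem:rigid}, $|Z|\le2\omega(g)$. The component $\bg(Z)$ is invariant and avoids $o$, so it avoids $O$. Then more than $2t/3$ of the disjoint paths meet $Z$, a contradiction.

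So there is a set $B\subseteq V(K)$ with $|B|\le2$ and $\eg(K-B)<\eg(K)$. Stop each path at its first vertex in $O\cup\Gamma B$. At least $t/3\ge2g+3$ of the paths now end in one orbit $O'$. Keep these paths and remove their last vertices. Let $L'$ be the union of the images of the shortened paths. It avoids $B$ and $O'$.

Consider the quotient of $L'$, whose vertices are the orbits. Suppose that it has three disjoint paths from starting points to orbits adjacent to $O'$. Their preimages are disjoint. Each preimage is connected, because its starting orbit is a single vertex, and each is adjacent to every vertex of $O'$. This gives a $K_{3,2g+3}$ minor, contrary to (S1). By Menger's theorem, at most two orbits together meet all the shortened paths. So at least $t/6$ of them meet one orbit, and their initial segments form a fan whose hull avoids $B$.

Suppose that $t/6\ge t_0$. A small set of order at most $2$ in $L$ contains at most four of the $s_i$. So Lemma \ref{lem:mono} applies, and the core of the new hull has smaller Euler genus than $K$. Starting from $6^gt_0$ paths, at most $g$ such steps lead to a fan with at least $t_0$ paths and a planar core. This contradicts the claim, so we can take $f(g)=6^gt_0$. \qed
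\end{proof}

Fix a set $A$ output by Algorithm \ref{alg:apex}, and let $T=\core(G-A)$. Let $H$ be $\red(G-A)$ with every edge subdivided once. We call the vertices of $\red(G-A)$ the \emph{main} vertices of $H$.

Define a map $\pi$ from $V(G)$ to the vertices of $H$ and the blank. A vertex of $T$ goes to its class. If the neighbours in $T$ of a side part lie in one class, its vertices go to that class. If they lie in two classes, its vertices go to the subdivision vertex between them. All other vertices go to the blank. For a set $F$ of main vertices, put
\[F^G=A\cup\{\text{ordinary vertices of }F\}\cup\bigcup\{N_T(C):C\in F\text{ is a flap}\}.\]

\begin{lemma}\label{lem:project}
The sequence $\pi(S)$ is a $\lfloor(q_1-|A|)/6\rfloor$-hub of $H$. Let $A'$ be a set of boundedly many main vertices, and let $F=A'\cup V(\core(H-A'))$. Then every component of $G-F^G$ is small and has order at most $|A|+3|A'|+6$.
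\end{lemma}
\begin{proof}
Let $F$ be any set of main vertices, and let $Q$ be a component of $G-F^G$ that meets $V(T)$ but no flap in $F$. Then $Q\cap V(T)$ is connected in $T$, and each side part that meets $Q$ has a neighbour in $Q\cap V(T)$. So $\pi(Q)$ lies in a connected subgraph of $H$ consisting of main vertices outside $F$ and subdivision vertices adjacent to them.

Given $Z\subseteq V(H)$, let $F$ consist of the main vertices of $Z$ and the neighbours of its subdivision vertices. Then $|F^G|\le|A|+6|Z|$. Applying the observation to $Q=\bg(F^G)$ proves the first statement.

Now let $F$ be as in the second statement. It consists of main vertices, since a vertex of degree at most $2$ is never in a core. Let $Q$ be a component of $G-F^G$. If $Q$ avoids $V(T)$, it is a side part. If $Q$ meets a flap $C\in F$, then $Q\subseteq C^+$ and $N(Q)\subseteq A\cup N_T(C)\cup(C\cap F^G)$. The last set has at most three vertices, as each is an end of an edge from $C$ to another flap.

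Otherwise $\pi(Q)$ lies in a component $P$ of $H-F$. This component is small and has at most $|A'|+2$ neighbours. So $Q$ contains fewer than $1/3$ of the entries of $S$, and it remains to show that $N(Q)\subseteq N_H(P)^G$.

Let $y\in N(Q)\setminus A$. Then $y$ is adjacent in $T$ to some $u\in Q$. The class of $y$ is not a flap in $F$, since then $u$ would lie in that flap or in $F^G$. If $y$ is an ordinary vertex of $F$, then $y\in N_H(P)$. If the class of $y$ is outside $F$, then it lies in $P$. In this case $y\in N_T(C)$ for a flap $C\in F$, and $C\in N_H(P)$. \qed
\end{proof}

Colour the vertices of $H$ as flap, ordinary or subdivision vertices, and mark each entry of $\pi(S)$ with its position. Let $\Gamma$ be the automorphism group of this coloured graph. For $F$ as in Lemma \ref{lem:project}, let $F^+$ be $F$ together with the $H$-neighbours of the flap vertices in $F$.

\begin{lemma}\label{lem:cut}
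There is a $\Gamma$-invariant set $A'$ of at most $a'=4gf(g)$ main vertices such that $\Gamma$ induces boundedly many permutations of $F^+$.
\end{lemma}
\begin{proof}
Let $x$ be a vertex of $H$. By Lemma \ref{lem:orbit} and Menger's theorem, fewer than $f(g)$ vertices separate the entries of $\pi(S)$ from the orbit of $x$. The separations of minimum order between these two sets form a lattice. The separator $Z_x$ of its least element is $\Gamma$-invariant, and $x\notin\bg(Z_x)$. Replace each subdivision vertex of $Z_x$ by its two neighbours. This preserves both properties, and now $|Z_x|\le2f(g)$.

Start with $A'=\emptyset$. While $K=\core(H-A')$ is not polyhedral, choose $B\subseteq V(K)$ with $|B|\le2$ and $\eg(K-B)<\eg(K)$, and add $Z_x$ to $A'$ for each $x\in B$. The new component $\bg(A')$ avoids $B$. Lemma \ref{lem:mono}, applied to this component, shows that the genus of the core drops. So the process stops after at most $g$ rounds.

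By Lemma \ref{lem:rigid}, $\Gamma$ induces boundedly many permutations of $V(K)$. The set consisting of $A'$ and the neighbours of its flap vertices is invariant and bounded. Finally, a flap vertex in $K$ has degree $3$ in $H$, so its three $H$-neighbours lie in side parts that lead to three different vertices of $K$. They are therefore fixed whenever $V(K)$ is fixed pointwise. \qed
\end{proof}

For this $A'$, there is a tuple $\bar v$ of vertices of $F^+$ whose stabilizer fixes $F^+$ pointwise. Its length is at most a constant $\ell$, and the $\Gamma$-orbit of $(A',\bar v)$ is bounded. The algorithm finds such a pair by exhaustive search. Here $\mathit{code}(\cdot)$ denotes the canonical form of the coloured graph $H$ with the arguments marked, computed by Theorem \ref{thm:ek}.

\begin{algorithm}
\caption{Procedure $\mathit{label}(G,S)$}\label{alg:label}
\begin{algorithmic}
\FORALL{sets $A$ output by $\mathit{apices}(G,S)$}
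\STATE Consider the pairs $(A',\bar v)$, where $A'$ has at most $a'$ main vertices and $\bar v$ has length at most $\ell$, for which the values $\mathit{code}(A',\bar v,x)$, $x\in F^+$, are distinct.
\STATE Keep those whose $\Gamma$-orbit has the least size, and among them those with the least $\mathit{code}(A',\bar v)$.
\FORALL{kept pairs and all orderings of $A$}
\STATE Order $F^+$ by $\mathit{code}(A',\bar v,x)$.
\STATE List $A$, then the ordinary vertices of $F$, then $N_T(C)$ for each flap $C\in F$ in turn. Order $N_T(C)$ by the three corresponding subdivision vertices.
\STATE Output the labelling of $F^G$ by first occurrence in this list.
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:label}
Let $k'=a+z+3a'+6$. Algorithm \ref{alg:label} is canonical, runs in log-space, and outputs a non-empty family of boundedly many labellings. For each of them, $\lambda$ say, every component of $G-\dom\,\lambda$ is small and has order at most $k'$.
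\end{lemma}
\begin{proof}
Two marked objects have the same code exactly when they lie in the same $\Gamma$-orbit. So orbit sizes can be counted in log-space, and the pairs kept for a given $A$ form a single orbit. By Lemma \ref{lem:cut}, this orbit exists and is bounded. Lemma \ref{lem:apex} bounds the number and size of the sets $A$. Lemma \ref{lem:project} gives the statement about components. Every selection is made by comparing invariants, so the output is canonical. \qed
\end{proof}

\subsection{Splitting the graph}\label{sec:split}
We now drop the assumption that a hub is given. Put
\[\kappa=k'4^{k'},\qquad c=3q_1+2\kappa+1,\qquad q=2c,\qquad b=q+c.\]
Let $G\in\K_p$ have $n$ vertices with positive integer weights $\mu$ of $O(\log n)$ bits. A set is \emph{light} if it has at most half of the total weight, and \emph{heavy} otherwise. In this section, an unqualified \emph{hub} is a $q$-hub of length $3q^2+3$, and a \emph{lobe} is a $k'$-lobe.

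A set of order at most $q$ \emph{distinguishes} two hubs if it is big for exactly one of them. For each pair of hubs that can be distinguished, take all distinguishing sets of least order and, subject to this, least weight. Let $\mathcal D$ be the family of all sets taken.

\begin{lemma}\label{lem:laminar}
The members of $\mathcal D$ are connected and light. Any two of them are nested, or are disjoint and non-adjacent.
\end{lemma}
\begin{proof}
Write $D^*=V(G)\setminus N[D]$. If $D$ distinguishes a pair, then so do $D^*$ and the big component inside $D$, and neither has larger order. This proves the first statement.

Let $D_i$ be taken for the pair $P_i$, for $i=1,2$. The four \emph{corners} are the intersections of $D_1$ or $D_1^*$ with $D_2$ or $D_2^*$. We arrange them in a square, with rows determined by $D_1$ and columns by $D_2$. Counting the vertices of $N(D_1)$ and $N(D_2)$ shows that the orders of two opposite corners sum to at most $d(D_1)+d(D_2)$.

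Each hub \emph{picks} the intersection of its two big sides. This corner contains more than $1/3$ of the entries, while every other corner contains fewer. The hubs of $P_1$ pick different rows, and those of $P_2$ pick different columns. So a corner picked by a hub of $P_i$ has order at least $d(D_i)$. If equality holds, its weight is at least $\mu(D_i)$. It suffices to show that $D_1$ or $D_2$ is itself a corner.

Suppose that opposite corners $E_1$ and $E_2$ are picked by hubs of $P_1$ and $P_2$, respectively. Then $d(E_i)=d(D_i)$ and $\mu(E_i)\ge\mu(D_i)$. If $E_i\subseteq D_i$ for some $i$, then $E_i=D_i$. Otherwise $E_1=D_1^*\cap D_2$ and $E_2=D_1\cap D_2^*$. Then
\[\mu(D_1)\le\mu(E_1)\le\mu(D_2)\le\mu(E_2)\le\mu(D_1),\]
and so $E_2=D_1$.

If there are no such opposite corners, then $P_1$ picks one diagonal and $P_2$ picks the other. Each $D_i$ then distinguishes both pairs, so $d(D_1)=d(D_2)$. Both corners picked by $P_1$ therefore have order $d(D_1)$, and the one inside $D_1$ equals $D_1$. \qed
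\end{proof}

Let $X_0=V(G)\setminus\bigcup\mathcal D$. The components of $G-X_0$ are the maximal members of $\mathcal D$. Let $M$ be $G[X_0]$ with the neighbourhood of each of these components made a clique. A hub is \emph{central} if no member of $\mathcal D$ is big for it. By the definition of $\mathcal D$, all central hubs have the same big sets.

\begin{lemma}\label{lem:central}
If $X'\subseteq X_0$ and $M[X']$ has treewidth more than $4q^2+2$, then some central hub has all its entries in $X'$.
\end{lemma}
\begin{proof}
By (H), $M[X']$ has a $q^2$-hub $W$ of $3q^2+3$ vertices. Given $Z\subseteq V(G)$ with $|Z|\le q$, replace each vertex of $Z\setminus X_0$ by the neighbourhood of its component of $G-X_0$. The resulting set $Z'$ has size at most $q^2$, and each component of $M-Z'$ lies in one component of $G-Z$. So $W$ is a $q$-hub of $G$. It is central because its entries avoid $\bigcup\mathcal D$. \qed
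\end{proof}

Suppose that a central hub exists, and use it to define big sets, small sets and lobes. Let $\rk(U)$ be the least order of a big set disjoint from $U$, or $\infty$ if there is none.

\begin{lemma}\label{lem:rank}
If $\rk(U)<c$, then among the big sets of order $\rk(U)$ that avoid $U$ there is a least one, $R(U)$, and it is connected. If $\rk(U)\ge c$, then $U$ has a $c$-element subset of rank $c$. Every $c$-element set $S$ of rank $c$, in any order, is a $q_1$-hub that has the same small sets of order at most $q_1$ as the central hubs.
\end{lemma}
\begin{proof}
The union of two big sets of order $\rk(U)$ that avoid $U$ has order at least $\rk(U)$. By submodularity, their intersection has order at most $\rk(U)$. It contains more than $1/3$ of the entries, so it is big. Thus $R(U)$ exists, and by minimality it equals $\bg(N(R(U)))$.

Let $\rk(U)\ge c$, and suppose that $S\subseteq U$ has $\rk(S)=|S|<c$. Then $R(S)$ contains some $u\in U$. By the minimality of $R(S)$, the set $S\cup\{u\}$ has rank $|S|+1$. Starting from $S=\emptyset$ gives the second statement.

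Finally, let $|S|=\rk(S)=c$ and $|Z|\le q_1$. The component $\bg(Z\cup(S\cap\bg(Z)))$ avoids $S$, so $|Z|+|S\cap\bg(Z)|\ge c$. Hence $\bg(Z)$ misses at most $q_1<c/3$ vertices of $S$. \qed
\end{proof}

For $s\ge1$, let $\mathcal L_s$ be the set of lobes that are heavy or have at least $s$ vertices, and let $U_s$ be their union. Let $U_0=V(G)$. By Lemma \ref{lem:lobes}, there are fewer than $2\cdot4^{k'}$ heavy lobes, and $|\mathcal L_s|\le4^{k'}(n/s+2)$. In particular, $\rk(U_{n+1})\le2\kappa<c$.

\begin{algorithm}
\caption{Procedure $\mathit{split}(G,\mu)$}\label{alg:split}
\begin{algorithmic}
\STATE If there is no central hub, output $X=X_0$, $R=\emptyset$ and $\Lambda=\{\emptyset\}$, and stop.
\STATE Find the largest $s\in\{0,\ldots,n\}$ with $\rk(U_s)\ge c$.
\STATE Put $R=R(U_{s+1})$ and $X=(X_0\setminus R)\cup N(R)$.
\STATE Put $P=\bigcup\{N(C):C\in\mathcal L_s\}$ if $s\ge1$, and $P=V(G)$ if $s=0$.
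\STATE Let $\Lambda$ be the union of $\mathit{label}(G,S)$ over all sequences $S$ of $c$ distinct vertices of $P$ with $\rk(S)=c$.
\STATE Output $X$, $R$ and $\Lambda$.
\end{algorithmic}
\end{algorithm}

The \emph{pieces} are the components of $G-X-R$ and, for each $\lambda\in\Lambda$, the components of $G[R]-\dom\,\lambda$.

\begin{lemma}\label{lem:split}
Algorithm \ref{alg:split} is canonical and runs in log-space. Its output has the following properties.
\begin{itemize}
\item[(a)] The set $R$ is empty or a component of $G-X$, and $d(R)<c$. The graph $G[X]$, with the neighbourhood of each component of $G-X$ made a clique, has bounded treewidth.
\item[(b)] Every piece is light and has order at most $b$.
\item[(c)] The family $\Lambda$ is non-empty. For every piece $Q\subseteq R$, we have $|\Lambda|=O((n/|Q|)^c)$.
\end{itemize}
\end{lemma}
\begin{proof}
Hubs, and connected sets of bounded order, can be enumerated in log-space. The output does not depend on the central hub used, so it is canonical.

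A component of $G-X-R$ lies in a maximal $D\in\mathcal D$, and its neighbours lie in $(N(D)\setminus R)\cup N(R)$. This gives (b) for these pieces. It also shows that the graph in (a), minus $N(R)$, is a subgraph of $M[X_0\setminus N[R]]$. No central hub has all its entries in $X_0\setminus N[R]$: either there is no central hub, or $R$ is big for all of them. So (a) follows from Lemma \ref{lem:central}.

Assume now that a central hub exists. A connected big set that avoids $N(C)$ for a lobe $C$ also avoids $C$. Hence $\rk(P)\ge c$, and $\Lambda\ne\emptyset$ by Lemmas \ref{lem:rank} and \ref{lem:label}.

A piece $Q\subseteq R$ lies in a component of $G-\dom\,\lambda$, which is small and has order at most $k'$. So $d(Q)\le k'+c\le b$, and $Q$ lies in a lobe. This lobe meets $R$, so it is not in $\mathcal L_{s+1}$. Thus $Q$ is light and $1\le|Q|\le s$. Finally, $|P|\le\kappa(n/s+2)=O(n/|Q|)$, and each of the at most $|P|^c$ sequences $S$ contributes boundedly many labellings. \qed
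\end{proof}

\subsection{Obtaining the canonical form}\label{sec:canon}
We build a rooted tree of \emph{call nodes} and \emph{choice nodes}. Each node \emph{owns} some vertices of $G$. The root is a call node that owns nothing. Its children are the nodes $\mathit{unfold}(C)$ for the components $C$ of $G$.

\begin{algorithm}
\caption{Procedure $\mathit{unfold}(C)$, for a connected set $C$}\label{alg:unfold}
\begin{algorithmic}
\STATE Create a call node $t$. If $|C|\le8b$, let $t$ own $C$, and stop.
\STATE If $d(C)\le4b$, give all vertices of $N[C]$ weight $1$. Otherwise give weight $|N[C]|$ to each vertex of $N(C)$ and weight $1$ to each vertex of $C$.
\STATE Compute $(X,R,\Lambda)=\mathit{split}(G[N[C]],\mu)$. Let $t$ own $X\cap C$.
\STATE For each component $D$ of $G[C]-X-R$, make $\mathit{unfold}(D)$ a child of $t$.
\FORALL{$\lambda\in\Lambda$}
\STATE Create a choice node $t_\lambda$ as a child of $t$, and let it own $\dom\,\lambda\cap R\cap C$.
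\STATE For each component $D$ of $G[R\cap C]-\dom\,\lambda$, make $\mathit{unfold}(D)$ a child of $t_\lambda$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:tree}
Every call has $d(C)\le5b$. The tree has polynomial size and can be computed in log-space.
\end{lemma}
\begin{proof}
Let $D$ be a recursive argument in the call for $C$. It lies in a piece $Q$, so $d(D)\le b+|Q\cap N(C)|$. If $d(C)\le4b$, then $d(D)\le5b$ and $|D|\le(|C|+4b)/2\le3|C|/4$. If $4b<d(C)\le5b$, then lightness gives $|Q\cap N(C)|\le(5b+1)/2\le3b$, so $d(D)\le4b$. Thus the size drops by a constant factor at least every second call, and the depth is $O(\log n)$.

List the recursive arguments below each node in decreasing order of size, breaking ties by the input order. The position of $D$ in its list is at most $|C|/|D|$. If $D$ lies below a choice node, Lemma \ref{lem:split}(c) and $|N[C]|\le2|C|$ give $|\Lambda|=O((|C|/|D|)^c)$. So the step from $C$ to $D$ has a self-delimiting description of $O(1+\log(|C|/|D|))$ bits. These lengths telescope along each path from the root. Hence every call node has a name of $O(\log n)$ bits, and so does every choice node, by appending its index in $\Lambda$.

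Given a name, we follow its steps from the root. We store only the current set $C$, represented by $N(C)$ and one vertex of $C$. Each step is a log-space computation from $G$ and this representation, so its work space can be reused. Enumerating all names produces the tree. \qed
\end{proof}

We turn the tree into a coloured graph $\widehat G$. Colour each node by its kind and depth. For each vertex owned by a call node, attach a \emph{vertex node} $x$, with a colour of its own kind, to that call node. The vertex has \emph{address} $(x,0)$. A vertex $v$ owned by a choice node $t_\lambda$ gets no node of its own, and has address $(t_\lambda,\lambda(v))$.

For each node $t$, consider the edges of $G$ with one end owned by $t$ and the other owned by $t$ or an ancestor of $t$. Let $(x,i)$ and $(y,j)$ be the addresses of the ends of such an edge. Add a path from $x$ to $y$ with two new inner nodes, coloured as \emph{edge nodes} with the numbers $i$ and $j$, respectively.

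A \emph{selection} keeps exactly one choice node below each call node that has any. It discards the subtrees of the other choice nodes, along with their vertex nodes and all edge paths that end in discarded nodes.

\begin{lemma}\label{lem:hat}
The graph $\widehat G$ is canonical, log-space computable, and of bounded treewidth. For every selection, the remaining addresses and edge paths describe a graph isomorphic to $G$.
\end{lemma}
\begin{proof}
The first two properties follow from Lemmas \ref{lem:split} and \ref{lem:tree}. By induction, every vertex of $N(C)$ is owned by a proper ancestor of the call node for $C$. After a selection, each call partitions $C$ into owned vertices and recursive arguments, and there are no edges between distinct recursive arguments. So every vertex of $G$ has exactly one remaining owner, and every edge has exactly one remaining edge path.

To bound the treewidth, consider a call for $C$ with node $t$. Take the tree decomposition given by Lemma \ref{lem:split}(a), or a single bag $C$ if $|C|\le8b$. Add $N(C)$ to every bag, and replace each vertex by the node in its address. Then add $t$ and its parent to every bag. For each choice node $t_\lambda$, attach a bag consisting of $t$, $t_\lambda$ and the address nodes of $N(R)\cup N(C)$.

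For each recursive argument $D$, some bag now contains the parent of $\mathit{unfold}(D)$ and the address nodes of $N(D)$. Attach the decomposition for $D$ there. The ends of each edge path share a bag, so its two inner nodes can be put in a new bag together with these ends. All bags have bounded size. \qed
\end{proof}

Finally, compute the canonical form of $\widehat G$ by Theorem \ref{thm:es}. In it, select the first choice node below each call node that has one, and output the graph described by the selection, with its addresses in lexicographic order. Each vertex owned by a choice node has a neighbour in $G$, so all addresses can be read from the vertex nodes and edge nodes. This last step is in log-space. By Lemma \ref{lem:hat}, the output is isomorphic to $G$ and depends only on its isomorphism class. Theorem \ref{thm:main} follows.

\section{Conclusion}\label{sec:concl}
Isomorphism and canonization are in log-space for every minor-closed class whose structure theorem needs no vortices. This answers the question of \cite{ES17} for shallow-vortex minors, but not in general. In particular, we do not settle the case of $K_8$-minor-free graphs. The obstacle lies in Sections \ref{sec:apex} and \ref{sec:label}, which rely on an exact genus test to make the surface part canonical. Finding a canonical log-space substitute for this test in the presence of vortices is the natural next problem.

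\end{document}
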